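# Lagrange multipliers for fractional gradient constraints are functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For variational inequalities with the constraint $|D^su|\le g$ on the Riesz fractional gradient, Lagrange multipliers were known to exist only as finitely additive measures. We prove that they are functions, locally bounded and in $L^p$ for some $p>1$, and that they are unique for coercive operators. The existence result includes the fractional Monge–Kantorovich problem. The load must be Hölder continuous of order greater than $1-s$, and the result fails at order $1-s$. The threshold $g$ must satisfy a condition that holds for all constants and cannot be dropped. For large positive loads in smooth domains, the multiplier has mass of exact order $t^{(1+s)/2}$ in a boundary layer of width $t$. It is therefore unbounded, in contrast with Brezis's theorem for $s=1$.

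## 1. Introduction

Let $0<s<1$ and $\alpha=1-s$, and let $\Omega\subset\mathbb R^N$ be a bounded Lipschitz domain. Put $d(x)=\operatorname{dist}(x,\mathbb R^N\setminus\Omega)$. Let $I_\alpha$ be the Riesz potential and $D^s=\nabla I_\alpha$ the fractional gradient. Let $H^s_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\mathbb R^N)$, and set
$$\Upsilon=\{w\in H_0^s(\Omega):D^sw\in L^\infty\},\qquad \mathbb K=\{w\in H^s_0(\Omega):|D^sw|\le g\text{ a.e. in }\mathbb R^N\}.$$
Integrals are over $\mathbb R^N$ unless indicated. We study the variational inequality
$$u\in\mathbb K,\qquad \int AD^su\cdot D^s(w-u)\ge\int_\Omega f(w-u)\quad\text{for all }w\in\mathbb K. \tag{VI}$$
A **multiplier** for $u$ is a function $\lambda\in L^1(\mathbb R^N)$ such that
$$\lambda\ge0,\quad \lambda\,(g-|D^su|)=0,\quad \int (AD^su+\lambda D^su)\cdot D^sw=\int_\Omega fw\quad\text{for all }w\in\Upsilon. \tag{M}$$

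### Previous results

Consider first the local case $s=1$. For elastic–plastic torsion ($N=2$, $A=\mathrm{Id}$, $f$ and $g$ constant), Brezis [5] proved that there is a unique bounded multiplier. For $A=0$ the multiplier is the transport density of Monge's problem, whose integrability is well understood [7, 9, 18]. For $A=\mathrm{Id}$ and variable $g$, Azevedo and Santos [3] obtained $L^q$ multipliers when $\Delta g^2\le0$. See also [12] and the survey [17].

For $s<1$, Rodrigues and Santos [16] and Azevedo, Rodrigues and Santos [1] solved (M) with $\lambda$ a *charge*, that is, an element of $L^\infty(\mathbb R^N)'$. The paper [2] extends this to degenerate operators, including $A=0$. The existence of a true multiplier is posed as an open question in [1, Section 2]. To my knowledge it was open even for $A=\mathrm{Id}$ with $f$ and $g$ constant, and so was uniqueness.

### Hypotheses

We assume throughout:

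**(H)** $A$ and $g$ are of class $C^2$ on $\mathbb R^N$ and are bounded together with their first two derivatives. Moreover $0<g_*\le g\le g^*$. Either $A\xi\cdot\xi\ge a_*|\xi|^2$ with $a_*>0$ (the *coercive* case; $A$ need not be symmetric), or $A\equiv0$. Finally, $f\in C^{\beta}(\overline\Omega)$ for some $\beta\in(1-s,1)$.

Let $L=(-\Delta)^{\alpha/2}$, so that
$$Lw(x)=\int (w(x)-w(x+z))K(z)\,dz,\qquad K(z)=c_{N,\alpha}|z|^{-N-\alpha}.$$
Fix a ball $B_R\supset\overline\Omega$ such that $|D^sw|\le g_*/2$ outside $B_R$ for all $w\in\mathbb K$. Such a ball exists by (2.1) and (2.2) below. Put $\tilde g=g$ in $B_R$ and $\tilde g=g_*/2$ elsewhere. Our condition on the threshold is
$$\kappa:=\inf_{B_R}L\tilde g>0. \tag{G}$$
By Lemma 2.1, (G) holds for every $s$ if $g$ is constant, or more generally if $Lg\ge0$. It also holds for **every** $g$ as in (H) once $s$ is close enough to $1$.

### New results

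**Theorem 1.** *Assume (H) and (G), and let $u$ solve (VI).*

*(a) A multiplier exists. Every multiplier vanishes a.e. outside $\Omega$ and satisfies*
$$\lambda\le C\,d^{-(2N+1)/s}\ \text{ a.e. in }\Omega,\qquad \int_{\{d\le t\}}\lambda\le Ct^s .$$
*In particular, $\lambda\in L^\infty_{\rm loc}(\Omega)\cap L^p(\Omega)$ for $1\le p<1+s^2/(2N+1)$.*

*(b) Every charge solving (M) coincides on $C_0(\mathbb R^N)$ with a multiplier.*

*(c) In the coercive case the multiplier is unique.*

*(d) In the coercive case, even without (G), $D^su\in W^{1,q}_{\rm loc}(\Omega)$ for all $q<\infty$, and $u\in C^{1,\theta}_{\rm loc}(\Omega)$ for all $\theta<s$.*

**Theorem 2 (boundary layer).** *In the setting of Theorem 1, let $\partial\Omega$ be $C^2$. There is $C_0=C_0(N,s,\Omega)$ such that, if $\inf f>C_0\,g^*\|A\|_\infty$, every multiplier satisfies*
$$c\,t^{(1+s)/2}\le\int_{\{d\le t\}}\lambda\le C\,t^{(1+s)/2}\qquad\text{for small }t>0.$$
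*Consequently $\lambda\notin L^{2/(1-s)}(\Omega)$. The upper bound holds without the condition on $\inf f$.*

**Theorem 3 (sharpness).** *Let $A=\mathrm{Id}$, and let $\Omega$ and $s$ be arbitrary.*

*(a) If $N\ge2$ and $g\equiv1$, there is $f\in C^{1-s}(\overline\Omega)$ for which no multiplier exists.*

*(b) There are $f\in C^\infty(\overline\Omega)$ and a positive $g$ with $g-1\in C_c^\infty(\mathbb R^N\setminus\overline\Omega)$ for which no multiplier exists.*

The method also applies to the local problem, where it needs no sign condition on $\Delta g^2$.

**Theorem 4.** *For $s=1$, Theorem 1 holds for all $A,g$ as in (H) and all $f\in L^\infty(\Omega)$, without (G).*

We do not determine the best global exponent $p$, and we do not prove uniqueness when $A=0$.

### Idea of the proof

As in [19], we pass to $v=I_\alpha u$. Then $\nabla v=D^su$ and $u=Lv$. Suppose that $|\nabla v(x)|=g(x)$, and put $e=\nabla v(x)/g(x)$. The function $\tilde g-\partial_ev$ has a global minimum at $x$, so formally
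$$\partial_eu(x)=L\partial_ev(x)\ge L\tilde g(x)\ge\kappa .$$
Thus *$u$ increases strictly along the transport rays of $v$*. Since $u=0$ outside $\Omega$, the constraint is inactive outside $\overline\Omega$, and no ray joins two boundary points. Quantitative forms of these two facts exclude concentration on the boundary (Section 3) and in the interior (Section 5). Uniqueness follows by unique continuation from the set where the constraint is inactive.

Constants $c,C>0$ may depend on the data and on $u$, unless stated otherwise. We write $w^\varepsilon$ for mollification with a nonnegative kernel supported in $B_\varepsilon$.

## 2. Preliminaries

Let $w\in\Upsilon$. Then $I_\alpha w$ is Lipschitz, tends to $0$ at infinity, and satisfies $LI_\alpha w=w$. Hence
$$|w(x)-w(y)|\le2\|D^sw\|_\infty\int\min(|z|,|x-y|)K(z)\,dz=C\|D^sw\|_\infty|x-y|^s. \tag{2.1}$$
In particular $|w|\le C\|D^sw\|_\infty d^s$. Outside $\overline\Omega$ the function $I_\alpha w$ is smooth, and
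$$|D^sw(x)|\le C\|w\|_{L^1}\operatorname{dist}(x,\Omega)^{-N-s}. \tag{2.2}$$
So $D^sw\in L^1\cap L^\infty$. By the boundedness of the Riesz transforms, $w$ lies in the Bessel potential space $H^{s,q}(\mathbb R^N)$ for all $1<q<\infty$. Also, $\mathbb K$ is bounded in $H^s_0(\Omega)$, so (VI) is solvable for $A=0$ as well.

**Lemma 2.1.** *Condition (G) holds if $Lg\ge0$, or if $4R(1-s)\|\nabla g\|_\infty<s\,g_*$. The ball $B_R$ can be chosen independently of $s\in[1/2,1)$.*

*Proof.* For $x\in B_R$, the definition of $\tilde g$ gives
$$L\tilde g(x)\ge \max\Big\{Lg(x),\,-\|\nabla g\|_\infty\int_{|z|<2R}|z|K\Big\}+\frac{g_*}2\int_{|z|>2R}K .$$
The two integrals are the same multiple of $(2R)^s/s$ and $(2R)^{-\alpha}/\alpha$, respectively. This proves the first assertion. For the second, the constant in (2.2) is bounded in $s$, and $\|w\|_\infty\le C(N,\Omega)s^{-1}\|D^sw\|_\infty$; see [2, Section 2]. ∎

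In the rest of this section and in Sections 3–7, $u$ solves (VI) and $v=I_\alpha u$. Put $\omega=\alpha/2$ if $\partial\Omega$ is $C^2$, and $\omega=\alpha$ otherwise.

**Lemma 2.2.** *Under (G), for all $x\notin\overline\Omega$,*
$$g(x)-|\nabla v(x)|\ge c\min\{1,\operatorname{dist}(x,\Omega)\}^{\omega}.$$

*Proof.* Fix a unit vector $e$ and put $w=\tilde g-\partial_ev$. Then $w\ge0$ a.e. in $\mathbb R^N$. In $B_R\setminus\overline\Omega$ the function $w$ is $C^2$, and $Lw\ge\kappa$ because $L\partial_ev=\partial_eu=0$ there.

Let $B_\rho(y)\Subset B_R\setminus\overline\Omega$. For a suitable $c_0>0$, the function $b(x)=c_0(\rho^2-|x-y|^2)_+^{\alpha/2}$ satisfies $Lb=1$ in $B_\rho(y)$ [10]. A negative minimum of $w-\kappa b$ would be attained in $B_\rho(y)$, and would give $L(w-\kappa b)<0$ at that point. This is impossible. Since $e$ is arbitrary,
$$g(x)-|\nabla v(x)|\ge\kappa c_0(\rho^2-|x-y|^2)^{\alpha/2}\quad\text{in }B_\rho(y).$$
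By approximation this holds for every ball $B_\rho(y)\subset B_R\setminus\overline\Omega$.

For $x$ near $\Omega$, take $y=x$ and $\rho=\operatorname{dist}(x,\Omega)$. If $\partial\Omega$ is $C^2$, take instead an exterior ball of fixed radius, tangent at the boundary point nearest to $x$. Away from $\Omega$, the function $g-|\nabla v|$ is continuous and positive, and it is at least $g_*/2$ outside $B_R$. ∎

## 3. Fluxes do not charge the boundary

Put
$$\ell(w)=\int_\Omega fw-\int A\nabla v\cdot D^sw .$$
Then (VI) says that $\ell\le\ell(u)$ on $\mathbb K$. A **flux** is a finite $\mathbb R^N$-valued Borel measure $\sigma$ on $\mathbb R^N$ such that
$$\int D^s\phi\cdot d\sigma=\ell(\phi)\quad\text{for all }\phi\in C_c^\infty(\Omega),\qquad \int g\,d|\sigma|\le\ell(u). \tag{3.1}$$
Fluxes exist. Indeed, $|\ell(\phi)|\le\ell(u)\|D^s\phi/g\|_\infty$ for $\phi\in C_c^\infty(\Omega)$, so the Hahn–Banach and Riesz theorems apply in $C_0(\mathbb R^N;\mathbb R^N)$. Also, if $\lambda$ is a multiplier, then $\lambda\nabla v\,dx$ is a flux.

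We fix an arbitrary flux and write $\sigma=e|\sigma|$ with $|e|=1$.

### An inward variation

Let $Q\subset\Omega$ be compact. Since $\Omega$ is Lipschitz, there are nonnegative $\zeta_1,\dots,\zeta_n\in C_c^\infty(\mathbb R^N\setminus Q)$ and vectors $b_0=0,b_1,\dots,b_n$ with the following properties. The function $\zeta_0=1-\sum_{j\ge1}\zeta_j$ is nonnegative and vanishes near $\partial\Omega$. For small $t>0$ and all $j\ge0$,
$$x\in\operatorname{supp}\zeta_j,\quad d(x)\le2t\quad\Longrightarrow\quad\operatorname{dist}(x+tb_j,\Omega)\ge t. \tag{3.2}$$
(In a boundary chart, take for $b_j$ a large multiple of the outward vertical vector.)

For $w\in\Upsilon$ define
$$w_t=\sum_{j\ge0}\zeta_j\,w(\cdot+tb_j).$$
By (3.2), $w_t=0$ on $\{d\le2t\}$. Hence $w_t^\varepsilon\in C_c^\infty(\Omega)$ for $\varepsilon<t$.

**Lemma 3.1.** *We have $D^sw_t=\sum_j\zeta_jD^sw(\cdot+tb_j)+E_t$, where*
$$\|E_t\|_{L^q}\le C_q\,t\quad(1<q<\infty),\qquad\|E_t\|_\infty\le Ct^{1-s/2},$$
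*with constants depending on $w$. Moreover, $\ell(u)-\ell(u_t)\le Ct$.*

*Proof.* Since $\sum_{j\ge0}[D^s,\zeta_j]=0$,
$$E_t=\sum_{j\ge1}[D^s,\zeta_j]\big(w(\cdot+tb_j)-w\big).$$
Cut off the symbol of $D^s$ near the origin. This writes $D^s$ as a pseudodifferential operator of class $S^s_{1,0}$, plus convolution with a function all of whose derivatives are integrable. By the symbolic calculus [21, Chapter VI], $[D^s,\zeta_j]$ maps $H^{a+s-1,q}$ to $H^{a,q}$. For $0\le a\le1$ it follows that
$$\|E_t\|_{H^{a,q}}\le Ct^{1-a}\|w\|_{H^{s,q}}.$$
Take first $a=0$, and then $a=s/2$ with $q>2N/s$.

Now let $w=u$ and $v_j=v(\cdot+tb_j)$. Extend $f$ to a compactly supported $C^\beta$ function. It belongs to $H^\alpha(\mathbb R^N)$ because $\beta>\alpha$. We have
$$\ell(u)-\ell(u_t)=\sum_{j\ge1}\int f\zeta_j\big(u-u(\cdot+tb_j)\big)+\sum_{j\ge1}\int\zeta_jA\nabla v\cdot\nabla(v_j-v)+\int A\nabla v\cdot E_t.$$
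The first sum is $O(t)$, since $\|u-u(\cdot+tb_j)\|_{H^{-\alpha}}\le Ct\|u\|_{H^s}$. The last term is $O(t)$ by the case $q=2$.

For the middle sum, split $\zeta_jA=S+S'$ into its symmetric and antisymmetric parts. Since $S\ge0$ is Lipschitz, a change of variables gives
$$\int S\nabla v\cdot\nabla(v_j-v)\le\frac12\int (S\nabla v_j\cdot\nabla v_j-S\nabla v\cdot\nabla v)\le Ct.$$
By antisymmetry, $\operatorname{div}(S'\nabla v)$ contains no second derivatives of $v$. It is therefore bounded, and it has compact support. So the contribution of $S'$ is at most $C\|v_j-v\|_\infty\le Ct$. ∎

Lemma 3.1 shows that each $w\in\Upsilon$ is an $H^s$ limit of functions $\phi_i\in C_c^\infty(\Omega)$ with $D^s\phi_i\to D^sw$ boundedly and a.e. Therefore
$$\text{if }\sigma\ll dx,\text{ the identity in (3.1) holds for all }\phi\in\Upsilon. \tag{3.3}$$

**Proposition 3.2.** *For every compact $Q\subset\Omega$,*
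$$\int_Q|g-e\cdot\nabla v^\varepsilon|\,d|\sigma|\to0\quad\text{as }\varepsilon\to0. \tag{3.4}$$
*Under (G), also $|\sigma|(\{d\le t\})\le Ct^{s/2}$. In particular $|\sigma|(\mathbb R^N\setminus\Omega)=0$.*

*Proof.* By Lemma 3.1, (3.2) and Lemma 2.2,
$$|D^su_t|\le g+Ct+|E_t|-c\,t^\omega\,\mathbf 1_{\{d\le2t\}}\quad\text{a.e.} \tag{3.5}$$
Here $c>0$ under (G), and we take $c=0$ otherwise. Thus, for a suitable $C$ and all $\varepsilon<t$, the function
$$G_\varepsilon=g+Ct^{1-s/2}-e\cdot D^su_t^\varepsilon$$
satisfies $G_\varepsilon\ge ct^\omega\mathbf 1_{\{d\le t\}}\ge0$ everywhere. By (3.1) and Lemma 3.1,
$$\limsup_{\varepsilon\to0}\int G_\varepsilon\,d|\sigma|\le\ell(u)-\ell(u_t)+Ct^{1-s/2}\le C't^{1-s/2}.$$
Since $\omega\le1-s$, this proves the bound on $|\sigma|(\{d\le t\})$.

Near $Q$ we have $\zeta_0=1$. So for small $\varepsilon$,
$$|g-e\cdot\nabla v^\varepsilon|\le G_\varepsilon+Ct^{1-s/2}\quad\text{on }Q.$$
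Integrate, let $\varepsilon\to0$, and then let $t\to0$. This gives (3.4). ∎

## 4. Localisation and interior regularity

This section does not use (G).

**Lemma 4.1.** *In $\Omega$, the distribution $h=-\operatorname{div}(A\nabla v+\sigma)$ is a function with $|h|\le Cd^{-N-1}$. If $z$ is Lipschitz, $|\nabla z|\le g$, and $z-v$ has compact support in $\Omega$, then*
$$\int A\nabla v\cdot\nabla(v-z)\le\int h(v-z). \tag{4.1}$$

*Proof.* The measure $\Sigma=A\nabla v\,dx+\sigma$ is finite. Let $0<r\le1$ and $\psi\in C_c^\infty(\{d>3r\})$. Choose $\zeta\in C_c^\infty(\Omega;[0,1])$ with $\zeta=1$ on $\{d>2r\}$ and $|\nabla\zeta|\le C/r$.

Put $\varphi=(1-\zeta)L\psi$. The supports of $1-\zeta$ and $\psi$ are at distance at least $r$, so
$$\|\varphi\|_\infty+r\|\nabla \varphi\|_\infty\le Cr^{-N-\alpha}\|\psi\|_{L^1}.$$
Split the integral in $D^s\varphi(x)=c\int(\varphi(x+y)-\varphi(x))\,y|y|^{-N-s-1}dy$ at $|y|=r$. This gives $\|D^s\varphi\|_\infty\le Cr^{-N-1}\|\psi\|_{L^1}$.

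Test (3.1) with $\zeta L\psi$, whose fractional gradient is $\nabla\psi-D^s\varphi$. We obtain
$$\int\nabla\psi\cdot d\Sigma=\int\psi\,L(\zeta f)+\int D^s\varphi\cdot d\Sigma .$$
Since $\beta>\alpha$, we have $\|L(\zeta f)\|_\infty\le C/r$. The right side is therefore bounded by $Cr^{-N-1}\|\psi\|_{L^1}$, which proves the first claim.

For (4.1), test the equation defining $h$ with $v^\varepsilon-z^\varepsilon$. By (3.4) and the bound $|\nabla z^\varepsilon|\le g+C\varepsilon$,
$$\liminf_{\varepsilon\to0}\int\nabla(v^\varepsilon-z^\varepsilon)\cdot d\sigma\ge0.\qquad∎$$

The next proof localises an idea of Brezis and Stampacchia [6]: compare $v$ with a regularisation that preserves the constraint. It uses the distance
$$d_g(x,y)=\inf\Big\{\int g(\gamma)|\gamma'|:\ \gamma\text{ joins }x\text{ to }y\text{ in }\mathbb R^N\Big\}.$$
A function $z$ satisfies $z(x)-z(y)\le d_g(x,y)$ for all $x,y$ if and only if it is Lipschitz with $|\nabla z|\le g$ a.e.

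**Proposition 4.2.** *We have $|\operatorname{div}(A\nabla v)|\le Cd^{-N-1}$ in $\Omega$.*

*Proof.* We may assume that $A$ is coercive. Write
$$\mathcal Aw=-\operatorname{div}(A\nabla w)=-\operatorname{tr}(SD^2w)-\mathbf b\cdot\nabla w,$$
where $S$ is the symmetric part of $A$, and $\mathbf b$ is bounded and Lipschitz. Fix $x_0\in\Omega$, and let $r=\min\{1,d(x_0)/2\}$ and $B=B_r(x_0)$. For $M>0$ put
$$H(x)=\frac{M}{r-|x-x_0|}.$$
By Hardy's inequality, $H\in W^{-1,q}(B)$ for all $q<\infty$. Let $z$ solve the obstacle problem
$$z\in\mathcal C=\{\varphi\in v+H^1_0(B):\varphi\le v\},\qquad\int_BA\nabla z\cdot\nabla(\varphi-z)\ge\int_BH(\varphi-z)\quad(\varphi\in\mathcal C). \tag{4.2}$$
Extend $z$ by $v$ outside $B$. By the standard theory [15, Chapters 4–5], $z$ is continuous, $\inf v\le z\le v$, and $\mathcal Az\le H$ weakly in $B$. On the open set $\{z<v\}$, the function $z$ is $C^2$ and $\mathcal Az=H$.

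*Claim: there is $M_0$, independent of $x_0$, such that $|\nabla z|\le g$ whenever $M\ge M_0$.*

Suppose that $m=\sup_{x,y}\,[z(x)-z(y)-d_g(x,y)]>0$. A positive value of the bracket forces $z(y)<v(y)$, hence $y\in B$. It also forces $|x-y|\le(\operatorname{osc}v)/g_*$. So the supremum is attained at some $(x,y)$, and $\rho=|x-y|$ satisfies $0<\rho\le C$. The constants below do not depend on $M$ or $x_0$.

Let $\gamma:[0,1]\to\mathbb R^N$ be a $d_g$-minimising curve from $x$ to $y$ with constant Euclidean speed. This speed is comparable to $\rho$. For small $a,b\in\mathbb R^N$ put
$$\Lambda(a,b)=\int_0^1g\big(\gamma(t)+(1-t)a+tb\big)\,|\gamma'(t)+b-a|\,dt.$$
Then
$$z(x+a)-z(y+b)\le m+\Lambda(a,b),\quad\text{with equality at }a=b=0. \tag{4.3}$$
The function $\Lambda$ is $C^2$ near the origin. Its first and second derivatives at the origin in the direction $(a,b)$ are bounded, respectively, by
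$$C\big(\rho(|a|+|b|)+|a-b|\big)\quad\text{and}\quad C\big(\rho(|a|^2+|b|^2)+|a-b|^2/\rho\big). \tag{4.4}$$

First take $a=0$ in (4.3). This gives $|\nabla z(y)|\le C$ and $D^2z(y)\ge-(C/\rho)\,\mathrm{Id}$. Hence
$$H(y)=\mathcal Az(y)\le C_1/\rho.$$
If $M\ge2C_1$, it follows that $\rho\le(r-|y-x_0|)/2$. Thus $x\in B$ and $H(x)\le2H(y)$. Since $1/H$ is $(1/M)$-Lipschitz,
$$H(x)-H(y)\le2\rho H(y)^2/M. \tag{4.5}$$

Next, for $0<\theta\le1$ put $P=(1+\theta)S(y)^{1/2}S(x)^{-1/2}$. Then
$$PS(x)P^T=(1+\theta)^2S(y),\qquad |P-\mathrm{Id}|+|P\mathbf b(x)-(1+\theta)^2\mathbf b(y)|\le C(\theta+\rho).$$
By (4.3), the $C^2$ function $\varphi(x+a)=z(y+Pa)+m+\Lambda(a,Pa)$ touches $z$ from above at $x$. Since $\mathcal Az\le H$, the weak maximum principle gives $\mathcal A\varphi(x)\le H(x)$. Computing $\mathcal A\varphi(x)$ with (4.4), and using $2\theta\le\rho+\theta^2/\rho$, we get
$$H(x)\ge(1+\theta)^2H(y)-C_2(\rho+\theta^2/\rho).$$
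We may assume $C_2\ge C_1$. The choice $\theta=\rho H(y)/C_2\le1$ then yields
$$H(x)-H(y)\ge\rho\big(H(y)^2/C_2-C_2\big).$$
For $M\ge M_0:=4C_2$, this inequality and (4.5) give $H(y)^2\le2C_2^2$. But $H(y)\ge M\ge4C_2$. This contradiction proves the claim.

Take $M=\max\{M_0,r\|h\|_{L^\infty(B)}\}$, so that $H\ge h$ in $B$. By the claim, $z$ is admissible in (4.1). Subtracting (4.2) with $\varphi=v$ gives
$$\int_BA\nabla(v-z)\cdot\nabla(v-z)\le\int_B(h-H)(v-z)\le0.$$
Hence $v=z$, and $\mathcal Av\le2M/r$ in $B_{r/2}(x_0)$. The same argument applies to $(-v,-h)$. ∎

**Proof of Theorem 1(d).** Elliptic regularity gives $v\in W^{2,q}_{\rm loc}(\Omega)$ for all $q<\infty$. So $\nabla v\in C^{\theta}_{\rm loc}(\Omega)\cap L^\infty(\mathbb R^N)$ for all $\theta<1$. Hence $\nabla u=L\nabla v\in C^{\theta-\alpha}_{\rm loc}(\Omega)$ for $\alpha<\theta<1$. ∎

Lemma 4.1 and Proposition 4.2 together give
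$$-\operatorname{div}\sigma=k\ \text{ in }\Omega,\qquad|k|\le Cd^{-N-1}. \tag{4.6}$$

## 5. Fluxes are locally bounded functions

A **ray** is a curve $\gamma:[0,T]\to\mathbb R^N$, parametrised by $d_g$-arclength, such that $v(\gamma(t))=v(\gamma(0))+t$. Rays are minimising geodesics, and their lengths are less than $T^*:=1+\operatorname{osc}v$.

Equation (4.6) alone does not exclude singular mass on rays that cross $\Omega$. We shall use $u$ to cut $\sigma$ off in such a way that singular sources appear at only one end of each ray. An interpolation argument, similar to that of [18], then applies. We need two known results.

**Smirnov's theorem** [20, Theorem C]. Let $J$ be a finite vector measure on $\mathbb R^N$ whose divergence is a finite measure. There are a divergence-free measure $J_0$ and a measure $\pi$ on simple oriented curves of finite length such that
$$|J|=|J_0|+\int\mathcal H^1|_\gamma\,d\pi(\gamma).$$
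Under $\pi$, the initial points have distribution $(\operatorname{div}J)^+$ and the final points have distribution $(\operatorname{div}J)^-$.

**Mather's shortening lemma** [22, Corollary 8.2]. Let $\gamma_1,\gamma_2$ be constant-speed minimising geodesics on $[0,1]$, joining $x_i$ to $y_i$ within a fixed compact set. Suppose that
$$d_g^2(x_1,y_1)+d_g^2(x_2,y_2)\le d_g^2(x_1,y_2)+d_g^2(x_2,y_1).$$
Then $\sup|\gamma_1-\gamma_2|\le C|\gamma_1(\theta)-\gamma_2(\theta)|/\min(\theta,1-\theta)$ for all $0<\theta<1$.

**Lemma 5.1.** *Let $E\subset\Omega$ be compact, $0<\theta\le1/2$ and $t>0$. Consider the rays $\gamma:[0,T]\to\mathbb R^N$ with $t\le(1-\theta)T$. Let $E_t^+$ be the set of final points of those with $\gamma(T-t)\in E$. Let $E_t^-$ be the set of initial points of those with $\gamma(t)\in E$. Then $|E_t^\pm|\le C\theta^{-N}|E|$.*

*Proof.* By shortening the rays, we may assume that they all have length $T=t/(1-\theta)$. In particular $E_t^\pm$ are compact. For two such rays, from $x_i$ to $y_i$,
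$$d_g(x_1,y_2)+d_g(x_2,y_1)\ge v(y_2)-v(x_1)+v(y_1)-v(x_2)=2T.$$
This implies the hypothesis of Mather's lemma. Hence each of $E_t^\pm$ is the image of a subset of $E$ under a $(C/\theta)$-Lipschitz map. ∎

**Proposition 5.2.** *Under (G), $|\sigma|\le Cd^{-(2N+1)/s}\,dx$ in $\Omega$.*

*Proof.* Fix $x_0\in\Omega$ and put $r=\min\{1,d(x_0)\}$. Changing the signs of $u$, $f$ and $\sigma$ if necessary, we may assume that $u(x_0)\ge0$.

*Step 1: a cutoff that increases along the flux.* Put $\tau=\kappa r/16$. Choose $\eta\in C_c^\infty(B_{r/2}(x_0);[0,1])$ with $\eta=1$ on $B_{r/4}(x_0)$ and $|\nabla\eta|\le8/r$. For $\delta>0$ put
$$K_\delta=K\mathbf 1_{\{|z|>\delta\}},\qquad a=\int K_\delta,\qquad U=av-K_\delta*v.$$
As $\delta\to0$, we have $U\to u$ uniformly in $\mathbb R^N$, and $ag-K_\delta*\tilde g\to L\tilde g$ uniformly in $\Omega$. Fix $\delta$ so that
$$\|U-u\|_\infty\le\tau/8,\qquad ag-K_\delta*\tilde g\ge\kappa/2\ \text{ in }\Omega.$$
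Set $W=U+\tau\eta$. Then $W=av+V$, where $V=\tau\eta-K_\delta*v$ is $C^1$. Since $|\nabla v|\le\tilde g$,
$$|\nabla V|\le\kappa/2+K_\delta*\tilde g\le ag\quad\text{in }\Omega. \tag{5.1}$$

Let $\Theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\tau/4]$ and to $1$ on $[\tau/2,\infty)$. Put $\chi=\Theta(W)$. If $W(x)\ge\tau/5$, then $x\in B_{r/2}(x_0)$ or $u(x)\ge3\tau/40$. Therefore (2.1) and $u(x_0)\ge0$ give a radius $\rho=cr^{1/s}\le r/8$ such that
$$\{W\ge\tau/5\}\subset\{d\ge\rho\},\qquad W\ge3\tau/4\ \text{ on }B_{2\rho}(x_0).$$

Let $J=\chi\sigma$. Test (4.6) with $\psi\,\Theta(av^\varepsilon+V)$, where $\psi\in C_c^\infty(\mathbb R^N)$. For small $\varepsilon$ this function is $C^1$ and is supported in $\{d\ge\rho\}$. Letting $\varepsilon\to0$ and using (3.4), we find
$$\operatorname{div}J=\Theta'(W)\,(ag+e\cdot\nabla V)\,|\sigma|-\chi k\,dx.$$
By (5.1) the first term is a nonnegative finite measure. It vanishes on $B_{2\rho}(x_0)$. So, with $M=C\rho^{-N-1}$,
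$$(\operatorname{div}J)^-\le M\,dx\ \text{ on }\mathbb R^N,\qquad(\operatorname{div}J)^+\le M\,dx\ \text{ on }B_{2\rho}(x_0). \tag{5.2}$$

*Step 2: decomposition into rays.* By (3.4),
$$\int g\,d|J|=\lim_{\varepsilon\to0}\int\nabla v^\varepsilon\cdot dJ=-\int v\,d(\operatorname{div}J).$$
Apply Smirnov's theorem, and parametrise each curve by $d_g$-arclength on $[0,T_\gamma]$. The last identity becomes
$$\int g\,d|J_0|+\int T_\gamma\,d\pi=\int\big(v(\gamma(T_\gamma))-v(\gamma(0))\big)\,d\pi .$$
The integrand on the right is at most $T_\gamma$. Hence $J_0=0$, and $\pi$-a.e. curve is a ray.

*Step 3: the estimate.* Let $E\subset B_\rho(x_0)$ be compact. Since $J=\sigma$ on this ball,
$$g_*|\sigma|(E)\le\int\!\!\int_0^{T_\gamma}\mathbf 1_E(\gamma(t))\,dt\,d\pi(\gamma).$$
Put $\theta=\min\{1/2,\ g_*\rho/T^*\}$, and suppose that $\gamma(t)\in E$ with $0<t<T_\gamma$.

- If $t\ge\theta T_\gamma$, then $\gamma(T_\gamma)\in E^+_{T_\gamma-t}$.
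- If $t<\theta T_\gamma$, then $|\gamma(0)-\gamma(t)|\le t/g_*<\rho$. So $\gamma(0)\in E_t^-\cap B_{2\rho}(x_0)$.

By Fubini's theorem, (5.2) and Lemma 5.1,
$$g_*|\sigma|(E)\le M\int_0^{T^*}\big(|E_t^+|+|E_t^-|\big)\,dt\le C\rho^{-2N-1}|E|.$$
Since $\rho=cr^{1/s}$, the proposition follows. ∎

**Proof of Theorem 1(a) and of the upper bound in Theorem 2.** By Propositions 3.2 and 5.2, $\sigma$ is absolutely continuous and concentrated on $\Omega$. Now (3.4) gives $e\cdot\nabla v=g$, and hence $\nabla v=ge$, at $|\sigma|$-a.e. point. Define $\lambda$ by $|\sigma|=g\lambda\,dx$. Then $\sigma=\lambda\nabla v\,dx$, and $\lambda$ is a multiplier by (3.3). Every multiplier arises in this way, because the flux was arbitrary.

The same two propositions give
$$\int_{\{t/2<d\le t\}}\lambda^p\le Ct^{\,s/2-(p-1)(2N+1)/s}.$$
Summing over dyadic $t$, we get $\lambda\in L^p$ for some $p>1$.

This allows us to improve the boundary estimate. Test (M) with $u-u_t$, and use Lemma 3.1 and (3.5):
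$$Ct\ge\ell(u)-\ell(u_t)\ge\int\lambda g\,(g-|D^su_t|)\ge ct^\omega\int_{\{d\le2t\}}\lambda-Ct-C\|\lambda\|_{L^p}\|E_t\|_{L^{p'}}.$$
Since $\|E_t\|_{L^{p'}}\le Ct$, we conclude that
$$\int_{\{d\le t\}}\lambda\le Ct^{1-\omega}.$$
The exponent is at least $s$, and it equals $(1+s)/2$ for $C^2$ domains. Repeating the dyadic sum gives the stated range of $p$. ∎

**Proof of Theorem 1(b).** Let $\Lambda$ be a charge solving (M). Let $\bar\lambda$ and $\sigma$ be the Radon measures that represent, on $C_0$, the functionals $\varphi\mapsto\langle\Lambda,\varphi\rangle$ and $\Phi\mapsto\langle\Lambda,\nabla v\cdot\Phi\rangle$. Then $|\sigma|\le g\bar\lambda$, and
$$\int g\,d|\sigma|\le\int g^2d\bar\lambda\le\langle\Lambda,g^2\rangle=\langle\Lambda,|\nabla v|^2\rangle=\ell(u).$$
So $\sigma$ is a flux, and $|\sigma|=g\lambda\,dx$ for a multiplier $\lambda$. Since $\int\lambda g^2=\ell(u)$, equality holds throughout. Hence $\bar\lambda=\lambda\,dx$. ∎

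## 6. Uniqueness

We use the following unique continuation theorem [11, Theorem 1.2]. If $F\in H^{-r}(\mathbb R^N)$ for some $r$, and both $F$ and $LF$ vanish on a nonempty open set, then $F=0$.

**Lemma 6.1.** *Let $X$ be a finite vector measure with $\int D^s\phi\cdot dX=0$ for all $\phi\in C_c^\infty(\Omega)$. If $X$ vanishes on a nonempty open set $O\subset\Omega$, then $\operatorname{div}X=0$ in $\mathbb R^N$.*

*Proof.* Define $F$ by $\widehat F(\xi)=i|\xi|^{-\alpha}\xi\cdot\widehat X(\xi)$. Since $|\widehat F|\le C|\xi|^s$, we have $F\in H^{-r}$ for large $r$. By hypothesis $F=0$ in $\Omega$, and $LF=\operatorname{div}X$ vanishes in $O$. Hence $F=0$. ∎

**Proof of Theorem 1(c).** By part (d), $u\in C^1(\Omega)$ and $\nabla u=L\nabla v$ pointwise in $\Omega$. Let $\mathcal P=\{x\in\Omega:|\nabla v(x)|=g(x)\}$, which is relatively closed in $\Omega$.

For $x\in\mathcal P$ and $e=\nabla v(x)/g(x)$, the nonnegative function $\tilde g-\partial_ev$ vanishes at $x$. So $L(\tilde g-\partial_ev)(x)\le0$, which gives
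$$\nabla u\cdot\nabla v\ge\kappa g_*\quad\text{on }\mathcal P. \tag{6.1}$$
Since $u$ vanishes on $\partial\Omega$, it has a critical point in $\Omega$. By (6.1), the open set $O=\Omega\setminus\mathcal P$ is nonempty.

Let $\mu$ be the difference of two multipliers. Then $\mu\in L^\infty_{\rm loc}(\Omega)$, and $\mu=0$ a.e. outside $\mathcal P$. Lemma 6.1 gives $\operatorname{div}(\mu\nabla v)=0$.

Since $\nabla v\in W^{1,1}_{\rm loc}(\Omega)$, the DiPerna–Lions renormalisation theorem [8] gives, for every $b\in C^1(\mathbb R)$,
$$\operatorname{div}(b(\mu)\nabla v)=\big(b(\mu)-\mu b'(\mu)\big)\Delta v\quad\text{in }\Omega.$$
Take $b(\mu)=\sqrt{\mu^2+\varepsilon^2}$ and let $\varepsilon\to0$. We obtain $\operatorname{div}(|\mu|\nabla v)=0$ in $\Omega$.

Let $\Theta\in C^1(\mathbb R)$ be nondecreasing and vanish near $0$. Then $\Theta(u)\in C^1_c(\Omega)$, and by (6.1),
$$0=\int|\mu|\,\Theta'(u)\,\nabla u\cdot\nabla v\ge\kappa g_*\int|\mu|\,\Theta'(u).$$
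So $\mu=0$ a.e. on $\{u\ne0\}$. On $\{u=0\}$ we have $\nabla u=0$ a.e., so by (6.1) this set meets $\mathcal P$ in a null set. Hence $\mu=0$ a.e. ∎

## 7. The lower bound in Theorem 2

In this section constants depend only on $N$, $s$ and $\Omega$. Since $\partial\Omega$ is $C^2$, for small $t$ the set $Q_t=\{d\ge2t\}$ is a union of closed balls of a fixed radius $r_0$.

Let $m_t\ge0$ be the equilibrium measure of $Q_t$ for the kernel $I_\alpha$, and put $P_t=I_\alpha m_t$. We use these classical facts [4, 14]:

- $m_t$ is supported in $Q_t$, and its mass is the capacity of $Q_t$, which is at least $c$.
- Equilibrium potentials are at most $1$ and increase with the set.
- The equilibrium potential of a closed ball $B$ of radius $r_0$ is at least $1-C\operatorname{dist}(\cdot,B)^{\alpha/2}$.

They imply
$$0\le1-P_t\le C\operatorname{dist}(\cdot,Q_t)^{\alpha/2}.$$
The function $1-P_t$ is nonnegative, and it is $L$-harmonic outside $Q_t$. Differentiating the Poisson formula for a ball at its centre gives
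$$|\nabla P_t|\le C\,\frac{1-P_t}{\operatorname{dist}(\cdot,Q_t)}\le C\operatorname{dist}(\cdot,Q_t)^{\alpha/2-1}\quad\text{outside }Q_t.$$

Let $\phi\in C_c^\infty(\Omega)$ be the mollification of $m_t$ at scale $t$. Then $D^s\phi$ is the gradient of the mollification of $P_t$. So $D^s\phi=0$ on $\{d>3t\}$, and the last two estimates give
$$|D^s\phi(x)|\le C\max\{t,\operatorname{dist}(x,\partial\Omega)\}^{\alpha/2-1}\quad\text{for all }x.$$
By (2.1) and (2.2), $|\nabla v|\le Cg^*(1+|x|)^{-N-s}$. Hence $\int|\nabla v||D^s\phi|\le Cg^*$, uniformly in $t$. Testing (M) with $\phi$ yields
$$c\inf f\le\int_\Omega f\phi\le Cg^*\|A\|_\infty+Cg^*\,t^{\alpha/2-1}\int_{\{d\le3t\}}\lambda .$$
Since $1-\alpha/2=(1+s)/2$, this is the lower bound, with $C_0=C/c$.

If $\lambda$ belonged to $L^{2/\alpha}(\Omega)$, Hölder's inequality would give $\int_{\{d\le t\}}\lambda=o(t^{1-\alpha/2})$. This contradicts the lower bound. ∎

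## 8. Proof of Theorem 3

### (a) A load of class $C^{1-s}$

*Step 1: a smooth admissible function that saturates the constraint on a ball.* Choose $v_0\in C_c^\infty(B_2)$ with $|\nabla v_0|\le1$ and $\nabla v_0=e_1$ near $0$. Choose $\chi\in C_c^\infty(B_3)$ with $\chi=1$ on $B_2$. For large $T$, let $\zeta\in C_c^\infty(B_{2T};[0,1])$ satisfy $\zeta=1$ on $B_T$ and $|\nabla\zeta|\le C/T$.

For bounded $\varphi$ supported in $\overline{B_3}$, put $\mathcal E\varphi=I_\alpha((1-\zeta)L\varphi)$. The function $(1-\zeta)L\varphi$ and its gradient are bounded by $C\|\varphi\|_\infty|x|^{-N-\alpha}\mathbf 1_{\{|x|\ge T\}}$, and its higher derivatives decay as well. So $\mathcal E\varphi$ is smooth, and
$$\|\mathcal E\varphi\|_{C^1(\mathbb R^N)}\le CT^{-N}\|\varphi\|_\infty .$$
For large $T$, the contraction principle gives a solution $\varphi\in C_c^\infty(B_3)$ of $\varphi=v_0+\chi\mathcal E\varphi$, with $\|\varphi\|_\infty\le2\|v_0\|_\infty$.

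Put $u=\zeta L\varphi\in C_c^\infty(B_{2T})$. Then
$$I_\alpha u=\varphi-\mathcal E\varphi=v_0-(1-\chi)\mathcal E\varphi.$$
Thus $D^su=\nabla v_0$ in $B_2$, and $|D^su|\le1/2$ outside $B_2$ if $T$ is large.

Replace $u$ by $\varepsilon^su((\cdot-y)/\varepsilon)$, with $y\in\Omega$ and $\varepsilon$ small. Now $u\in C_c^\infty(\Omega)\cap\mathbb K$. We have $D^su=e_1$ on a ball $B\subset\Omega$ centred at $y$, and $|D^su|<1$ on a nonempty open set $O\subset\Omega$.

*Step 2: a singular flux.* There is a nonconstant nondecreasing function $Z$ in the Zygmund class whose derivative $Z'$ is a singular measure [13]. Translate it so that $y_2\in\operatorname{supp}Z'$. Take $0\le\eta\in C_c^\infty(B)$ with $\eta(y)>0$. Then $m=\eta(x)Z'(x_2)$ is a nonzero, nonnegative, singular measure on $\mathbb R^N$.

The derivative $\partial_1m=(\partial_1\eta)Z'(x_2)$ is a finite measure. It can also be written as
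$$\partial_1m=\partial_2(Z\,\partial_1\eta)-Z\,\partial_1\partial_2\eta .$$
Compactly supported Zygmund functions belong to $B^1_{\infty,\infty}$, so $\partial_1m\in B^0_{\infty,\infty}$. Hence $I_\alpha\partial_1m\in B^\alpha_{\infty,\infty}=C^{1-s}$. (Its low-frequency part is smooth and bounded because $\partial_1m$ is a finite measure.)

Put $f=(-\Delta)^su-I_\alpha\partial_1m$ on $\overline\Omega$. For $w\in\mathbb K$,
$$\int_\Omega fw-\int D^su\cdot D^sw=-\int I_\alpha w\,d(\partial_1m)=\lim_{\varepsilon\to0}\int e_1\cdot D^sw^\varepsilon\,dm\le m(\mathbb R^N),$$
with equality for $w=u$. So $u$ is the solution of (VI), and $e_1m$ is a flux.

Suppose that a multiplier $\lambda$ exists. The measure $X=\lambda D^su\,dx-e_1m$ vanishes on $O$, so Lemma 6.1 gives $\operatorname{div}X=0$. In $B$ this reads $\partial_1(\lambda\,dx-m)=0$. Thus $\lambda\,dx-m$ is locally invariant under translations in $x_1$, and so is its singular part $-m$. This is impossible, because $m\neq0$ has compact support in $B$. ∎

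### (b) A smooth threshold

Take a nonzero $u\in C_c^\infty(\Omega)$ with $u\ge0$ and $|D^su|\le1/2$. Let $y$ lie outside the convex hull of $\overline\Omega$, so that $D^su(y)\ne0$. Choose a smooth $\eta$ with $0\le\eta\le1$ and $\{\eta=1\}=\{y\}$, with compact support in $\{D^su\ne0\}\setminus\overline\Omega$. Put
$$g=1-\eta+\eta\,|D^su|.$$
Then $g$ is smooth and positive, and $|D^su|\le g$ with equality only at $y$.

The functional $w\mapsto D^sw(y)$ is given by a kernel that is smooth on $\overline\Omega$. So there is $f\in C^\infty(\overline\Omega)$ with
$$\ell(w)=\int_\Omega fw-\int D^su\cdot D^sw=D^su(y)\cdot D^sw(y)\quad\text{for all }w\in H^s_0(\Omega).$$
For $w\in\mathbb K$, the continuity of $D^sw$ near $y$ gives $\ell(w)\le g(y)^2=\ell(u)$. So $u$ solves (VI). A multiplier would vanish a.e., which would force $\ell(u)=0$. But $\ell(u)=g(y)^2>0$. ∎

## 9. Proof of Theorem 4

For $s=1$ we have $v=u$, extended by zero. The proof of Theorem 1 applies with the following simplifications.

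- Lemma 2.2 holds with $\omega=0$, because $\nabla v=0$ outside $\overline\Omega$.
- In Lemma 3.1, $E_t=\sum_{j\ge1}(w(\cdot+tb_j)-w)\nabla\zeta_j$ is $O(t)$ uniformly. Also $\int_\Omega f(u-u_t)=O(t)$, because $u$ is Lipschitz.
- In Lemma 4.1, $h=f$.
- In Proposition 5.2, take $\kappa=g_*$, $a=1$, $U=v$ and $V=\tau\eta$. Then (5.1) is immediate.
- In Section 6, (6.1) follows from $|\nabla u|=g$ on $\mathcal P$. The equation $\operatorname{div}(\mu\nabla v)=0$ in $\Omega$ follows directly from (M).

All other steps are unchanged, and none of them uses (G) or the Hölder continuity of $f$. ∎

## References

1. A. Azevedo, J. F. Rodrigues, L. Santos, On a class of nonlocal problems with fractional gradient constraint, *European Congress of Mathematics (8ECM)*, EMS Press, 2023; arXiv:2202.03017.
2. A. Azevedo, J. F. Rodrigues, L. Santos, Nonlocal Lagrange multipliers and transport densities, *Bull. Math. Sci.* 14 (2024); arXiv:2208.14274.
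3. A. Azevedo, L. Santos, Lagrange multipliers and transport densities, *J. Math. Pures Appl.* 108 (2017).
4. R. M. Blumenthal, R. K. Getoor, D. B. Ray, On the distribution of first hits for the symmetric stable processes, *Trans. Amer. Math. Soc.* 99 (1961).
5. H. Brezis, Multiplicateur de Lagrange en torsion élasto-plastique, *Arch. Rational Mech. Anal.* 49 (1972).
6. H. Brezis, G. Stampacchia, Sur la régularité de la solution d'inéquations elliptiques, *Bull. Soc. Math. France* 96 (1968).
7. L. De Pascale, L. C. Evans, A. Pratelli, Integral estimates for transport densities, *Bull. London Math. Soc.* 36 (2004).
8. R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989).
9. M. Feldman, R. J. McCann, Uniqueness and transport density in Monge's mass transportation problem, *Calc. Var. PDE* 15 (2002).
10. R. K. Getoor, First passage times for symmetric stable processes in space, *Trans. Amer. Math. Soc.* 101 (1961).
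11. T. Ghosh, M. Salo, G. Uhlmann, The Calderón problem for the fractional Schrödinger equation, *Anal. PDE* 13 (2020); arXiv:1609.09248.
12. S. Giuffrè, Lagrange multipliers and non-constant gradient constrained problem, *J. Differential Equations* 269 (2020).
13. J.-P. Kahane, Trois notes sur les ensembles parfaits linéaires, *Enseign. Math.* 15 (1969).
14. N. S. Landkof, *Foundations of Modern Potential Theory*, Springer, 1972.
15. J. F. Rodrigues, *Obstacle Problems in Mathematical Physics*, North-Holland, 1987.
16. J. F. Rodrigues, L. Santos, On nonlocal variational and quasi-variational inequalities with fractional gradient, *Appl. Math. Optim.* 80 (2019); arXiv:1903.02646.
17. J. F. Rodrigues, L. Santos, Variational and quasi-variational inequalities with gradient type constraints, arXiv:1809.02059.
18. F. Santambrogio, Absolute continuity and summability of transport densities: simpler proofs and new estimates, *Calc. Var. PDE* 36 (2009).
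19. A. Schikorra, T.-T. Shieh, D. Spector, Regularity for a fractional $p$-Laplace equation, *Commun. Contemp. Math.* 20 (2018).
20. S. K. Smirnov, Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows, *St. Petersburg Math. J.* 5 (1994).
21. E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
22. C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
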